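\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{conventions}{Conventions}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\ext}{Ext}

\title[The Bredon--L\"offler bound at odd primes]{The Bredon--L\"offler bound fails\\ at every odd prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bredon--L\"offler conjecture says that the $2$--primary root invariant at most triples a positive stem. At an odd prime $p$ the corresponding factor is $p+1$. We show that this bound is false for every odd $p$, with $\beta_1^p$ as a counterexample. For $p\ge5$ it remains false with the factor $p+1+1/p$. Both statements come from a lower bound for root invariants in terms of Adams--Novikov filtration.
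\end{abstract}

\maketitle

\section{Introduction}

There are two parts to this paper. Part I describes the problem of bounding the stem of a root invariant from above and states our counterexamples. Part II proves a vanishing theorem in the Adams--Novikov spectral sequence and deduces the counterexamples from it. Each part opens with a guide to its sections.

\medskip
\begin{tabular}{l}
Part I\quad The size of a root invariant\\
\quad 2\quad The root invariant\\
\quad 3\quad The Bredon--L\"offler bound\\
\quad 4\quad Some counterexamples\\
Part II\quad Odd primary calculations\\
\quad 5\quad The cohomology of the $p$--cell comodule\\
\quad 6\quad A vanishing region in the Adams--Novikov spectral sequence\\
\quad 7\quad Stunted complex projective spectra\\
\quad 8\quad Root invariants of elements of high filtration
\end{tabular}

\part*{Part I\quad The size of a root invariant}

Section~\ref{sec:root} recalls the root invariant in the form that we need. Section~\ref{sec:BL} states the problem and collects the published evidence. Section~\ref{sec:results} states the theorems and says what they leave open.

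\begin{conventions}
Unless we say otherwise, $p$ is odd and spectra are $p$--local. Homology has coefficients in $\FF_p$. The stem of $\alpha$ is $\abs{\alpha}$, and $\doteq$ means equality up to a unit. We put
\[
q=2(p-1),\qquad \lambda=p^2+p,\qquad A=p^2-p .
\]
We also use the following shorthand.
\begin{description}
\item[ANSS] The Adams--Novikov spectral sequence. The \emph{filtration} of a homotopy class is its filtration in the ANSS.
\item[$\ext^{s,t}(X)$] The group $\ext^{s,t}_{BP_*BP}(BP_*,BP_*X)$.
\item[$H^s(\Gamma;M)$] The group $\ext^s_\Gamma(\FF_p,M)$, for a comodule $M$ over a Hopf algebra $\Gamma$.
\item[Weight] Internal degree divided by $q$.
\end{description}
\end{conventions}

\section{The root invariant}\label{sec:root}

Let $H$ be the Hopf line bundle over $\CP^\infty$, or its pullback to $BC_p$. For $w\ge1$ the Thom spectra
\[
\CP_{-w}=(\CP^\infty)^{-wH},\qquad L_{-2w}=(BC_p)^{-wH}
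\]
both have their bottom cell in dimension $-2w$. Superscripts will denote skeleta, indexed by complex dimension in the first case and by real dimension in the second.

The stable tangent bundle of the lens space $L^{2w-1}$ is $wH-1$, so Atiyah duality identifies $D(L^{2w-1}_+)$ with $\Sigma L_{-2w}^{-1}$. Dualizing $L^{2w-1}_+\to S^0$ therefore gives a map
\[
l_w\colon S^{-1}\to L_{-2w}^{-1}\to L_{-2w}.
\]
These maps are compatible as $w$ varies.

The stunted classifying spectrum $P_{-N}$ of $\Sigma_p$ has one cell in each dimension $\ge -N$ that is congruent to $0$ or $-1$ modulo $q$. The spectrum $P_{-2w}$ is a summand of $L_{-2w}$, and the $l_w$ project to compatible maps $l\colon S^{-1}\to P_{-N}$ (see Miller \cite{Miller} and Mahowald--Ravenel \cite{MR}). Gunawardena's odd primary version \cite{Gun} of Lin's theorem \cite{Lin} says that $S^{-1}\to\operatorname{holim}_N P_{-N}$ is a $p$--completion. In particular no non-zero element of $\pi_*(S^{-1})$ maps to zero in every $P_{-N}$.

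\begin{defn}
Let $\alpha\in\pi_n(S)$ be non-zero, and take the least $N$ for which $l\circ\alpha\in\pi_{n-1}(P_{-N})$ is non-zero. The \emph{root invariant} $R(\alpha)$ is the set of lifts of $l\circ\alpha$ to the bottom cell. Its stem is
\[
\abs{R(\alpha)}=n+N-1 .
\]
\end{defn}

Although $R(\alpha)$ is a coset, its stem has no indeterminacy. The map $l$ lands in the $(-1)$--skeleton, so $N\ge1$ and $\abs{R(\alpha)}\ge n$. A theorem of Jones \cite{Jones} improves this to $\abs{R(\alpha)}\ge pn$; the odd primary case is treated in \cite{Miller}.

\section{The Bredon--L\"offler bound}\label{sec:BL}

At the prime $2$ the expected upper bound is
\[
\abs{R(\alpha)}\le 3\abs{\alpha}\qquad\text{for }\abs{\alpha}>0 .
\]
This is the Bredon--L\"offler conjecture, as formulated by Bruner and Greenlees \cite{BG}. Equality holds for $\eta$, $\eta^2$ and $\eta^3$, and again in the $11$--stem (see Behrens \cite{Beh2}). The factor $3$ is $\abs{v_2}/\abs{v_1}$. One expects the root invariant to turn $v_n$--periodic families into $v_{n+1}$--periodic ones, and for $n\ge1$ the ratio $\abs{v_{n+1}}/\abs{v_n}$ is largest when $n=1$.

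The conjecture in \cite{BG} concerns the prime $2$. At an odd prime we have $\abs{v_2}/\abs{v_1}=p+1$, and its counterpart is the following question.

\begin{problem}\label{prob}
Is $\abs{R(\alpha)}\le(p+1)\abs{\alpha}$ for every non-zero $\alpha$ in a positive stem?
\end{problem}

All the published calculations known to us point to a positive answer.
\begin{itemize}
\item For $p\ge5$ one has $\beta_i\in R(\alpha_i)$ and $\beta_{p/2}\in R(\alpha_{p/2})$ (see Mahowald--Ravenel \cite{MR} and Sadofsky \cite{Sad}). Since
$\abs{\beta_i}=(p+1)\abs{\alpha_i}-(p-1)$, no factor smaller than $p+1$ is possible.
\item For $p=3$, Behrens \cite{Beh1} computed the root invariants of the $\alpha$--family in low stems, and of $\alpha_i$ for $i\equiv0,1,5\pmod 9$. They all satisfy the bound.
\item For every odd $p$ one has $\beta_1^p\in R(\beta_1)$. This was announced in \cite{MR} and proved in \cite{Beh1}. The ratio of stems is $p$, the least that Jones's theorem allows.
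\end{itemize}
In view of the last item, the powers of $\beta_1$ are an unexpected place for the bound to fail.

\section{Some counterexamples}\label{sec:results}

The element $\beta_1$ lies in stem $pq-2$ and has filtration $2$. Our main theorem answers Problem~\ref{prob} in the negative at every odd prime.

\begin{thm}\label{thm:main}
Let $m$ be a multiple of $p$ with $0<m\le(p-1)^2$. Then $\beta_1^m\ne0$, and
\[
\abs{R(\beta_1^m)}\ \ge\ (p+1)\abs{\beta_1^m}+2pm-2(p-1)^2-1 .
\]
In particular $\abs{R(\beta_1^p)}\ge(p+1)\abs{\beta_1^p}+4p-3$.
\end{thm}

Here are some values.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$p$ & $\alpha$ & $\abs{\alpha}$ & $(p+1)\abs{\alpha}$ & lower bound for $\abs{R(\alpha)}$\\
\hline
$3$ & $\beta_1^{3}$ & $30$ & $120$ & $129$\\
$5$ & $\beta_1^{5}$ & $190$ & $1140$ & $1157$\\
$5$ & $\beta_1^{10}$ & $380$ & $2280$ & $2347$\\
$5$ & $\beta_1^{15}$ & $570$ & $3420$ & $3537$\\
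$7$ & $\beta_1^{7}$ & $574$ & $4592$ & $4617$\\
$7$ & $\beta_1^{35}$ & $2870$ & $22960$ & $23377$\\
\hline
\end{tabular}
\end{center}

\begin{cor}\label{cor:ratio}
If $p\ge5$ and $\alpha=\beta_1^{p(p-2)}$, then $\abs{R(\alpha)}>(p+1+1/p)\abs{\alpha}$.
\end{cor}

Apart from non-vanishing, the only facts about $\beta_1^m$ that we use are its stem and its filtration. Theorem~\ref{thm:main} is a case of the second part of the next theorem.

\begin{thm}\label{thm:filt}
Let $\alpha\in\pi_n(S)$ be non-zero, of filtration at least $s$.
\begin{enumerate}
\item We have $\abs{R(\alpha)}\ge(p^3-p-1)s-(3p^3-4p^2-p)$.
\item If $s$ is a positive multiple of $2p$ and $n+s$ is a multiple of $pq$, then
\[
\abs{R(\alpha)}\ge(p^3-p-1)s-2(p-1)^2-1 .
\]
\end{enumerate}
\end{thm}

The number $p^3-p-1$ is half the stem of the May generator $b_{2,0}$, which has cohomological degree $2$. The internal degree of $b_{2,0}$ is exactly $p+1$ times that of $\beta_1$. Passing from internal degrees to stems subtracts $2$ from each, and so
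\[
\abs{b_{2,0}}=(p+1)\abs{\beta_1}+2p .
\]
Each factor of $\beta_1$ thus gains $2p$ on the proposed bound. With $p$ factors the gain exceeds the error term in part (2). The error term in part (1) is too large to give a counterexample, which is why we need the sharper statement.

\begin{rmk}
The closest precedent is motivic. Quigley \cite{Qui} showed that the complex motivic root invariants of the powers of $\eta$ form a $w_1$--periodic family, whose stems grow five times as fast as those of $\eta^i$. This does not contradict the classical conjecture, because $\eta^4=0$ in the stable stems. At an odd prime the role of $\eta^4$ is played by $\beta_1^p$, which is not zero.
\end{rmk}

\begin{rmk}
We do not decide the conjecture at $p=2$. Theorem~\ref{thm:main} gives $p-2$ counterexamples at the prime $p$, so it does not exclude the possibility that the factor $p+1$ is correct in all sufficiently large stems. We bound the stem of $R(\beta_1^m)$ from below, but we do not identify the coset.
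\end{rmk}

\part*{Part II\quad Odd primary calculations}

To bound $\abs{R(\alpha)}$ from below we must show that $l\circ\alpha$ is zero in $P_{-N}$ for a large $N$. We do so by comparing the Adams--Novikov filtration with the skeletal filtration. This is the principle behind Behrens's $BP$--filtered root invariants \cite{Beh1,Beh2}. In our situation every group that could detect $l\circ\alpha$ can be made to vanish, so we need none of the differentials which that theory tracks.

More precisely, we factor $l$ through a finite spectrum whose cohomology is free over $\FF_p[P^1]/(P^1)^p$. Freeness of this kind gives a vanishing line, as in Miller--Wilkerson \cite{MW}. Here the line has the slope of $b_{2,0}$, and the work lies in finding its exact position in the degrees that concern us.

Section~\ref{sec:Y} makes the basic calculation over a small Hopf algebra. Section~\ref{sec:vanish} transfers it to the ANSS. Section~\ref{sec:CP} constructs the factorization of $l$, and Section~\ref{sec:proofs} proves the results of Section~\ref{sec:results}.

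\section{The cohomology of the $p$--cell comodule}\label{sec:Y}

Let $I=(p,v_1,v_2,\dots)\subset BP_*$, and consider the Hopf algebras
\begin{align*}
\cP&=BP_*BP/I=\FF_p[t_1,t_2,\dots], &
\cP(1)&=\FF_p[t_1,t_2]/(t_1^{p^2},t_2^p),\\
\cT&=\FF_p[t_1]/(t_1^{p^2}), &
\cZ&=\FF_p[t_2]/(t_2^p).
\end{align*}
The element $t_i$ has weight $1+p+\dots+p^{i-1}$. The element $t_1$ is primitive, and the reduced coproduct of $t_2$ is $t_1\otimes t_1^p$. The algebra $\cP(1)$ is a quotient of $\cP$, and $\cT\to\cP(1)\to\cZ$ is a cocentral extension. We have
\[
H^*(\cT;\FF_p)=E[h_0,h_1]\otimes\FF_p[b_0,b_1],\qquad
H^*(\cZ;\FF_p)=E[h_{2,0}]\otimes\FF_p[b_{2,0}].
\]
For cohomological degree $s$ and weight $u$ we define the \emph{surplus}
\[
\varepsilon=2u-\lambda s .
\]
It is additive under products. The generators have the following degrees.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $h_0$ & $b_0$ & $h_1$ & $b_1$ & $h_{2,0}$ & $b_{2,0}$\\
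\hline
$s$ & $1$ & $2$ & $1$ & $2$ & $1$ & $2$\\
$u$ & $1$ & $p$ & $p$ & $p^2$ & $p+1$ & $\lambda$\\
$\varepsilon$ & $2-\lambda$ & $-2p^2$ & $-A$ & $-2p$ & $2-A$ & $0$\\
\hline
\end{tabular}
\end{center}

The \emph{$p$--cell comodule} is
\[
Y=\FF_p\{1,t_1,\dots,t_1^{p-1}\}\subset\cP .
\]
It is also a comodule over $\cP(1)$ and over $\cT$. The next result is due to Ravenel \cite[Chapter~7]{Rav}. Our bounds depend on its exact form, so we include a proof.

\begin{prop}\label{prop:Y}
The group $H^*(\cP(1);Y)$ has a basis with the degrees and weights of the products
\[
z\,b_1^j\quad(0\le j\le p-1),\qquad z\,h_1b_{2,0}^k\quad(0\le k\le p-2),
\]
where $z$ runs over the monomials $h_{2,0}^\delta b_{2,0}^{pi}$ with $\delta\in\{0,1\}$ and $i\ge0$.
\end{prop}

\begin{proof}
We begin with two relations in $H^*(\cP(1);\FF_p)$. They come from the Steenrod operations in the cohomology of a Hopf algebra (see May \cite{May} and Ravenel \cite[Appendix~A1.5]{Rav}). These operations satisfy
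\[
P^0h_0=h_1,\qquad P^0h_1=0,\qquad \beta P^0h_i\doteq b_i,\qquad P^1b_1=b_1^p,
\]
and both $P^1$ and $\beta P^1$ vanish on classes of degree $1$. The coproduct of $t_2$ gives $h_0h_1=0$. Apply $\beta P^0$ to this relation, and then apply $\beta P^1$ to the result. The Cartan formula gives
\[
h_1b_1=0,\qquad b_1^{p+1}=0 .
\]

For a $\cT$--comodule $M$ there is a Cartan--Eilenberg spectral sequence
\[
E_2(M)=H^*(\cT;M)\otimes E[h_{2,0}]\otimes\FF_p[b_{2,0}]\Longrightarrow H^*(\cP(1);M),
\]
which is a module over the one for $M=\FF_p$. In $E_r(\FF_p)$ the class $h_1b_1$ must be hit. The only monomial of total degree $2$ and weight $\lambda$ is $b_{2,0}$, and therefore
\[
d_3(b_{2,0})\doteq h_1b_1 .
\]

As a coalgebra, $\cT$ is the tensor product of $Y$ and $\FF_p[t_1^p]/(t_1^{p^2})$. Hence
\[
E_2(Y)=E[h_1,h_{2,0}]\otimes\FF_p[b_1,b_{2,0}].
\]
The weight of a monomial is congruent modulo $p$ to its exponent of $h_{2,0}$, so differentials preserve this exponent. Leaving $h_{2,0}$ out of the notation and comparing degrees and weights, we find only two possibilities.
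\begin{itemize}
\item A differential from $b_1^jb_{2,0}^k$ to $h_1b_1^{j'}b_{2,0}^{k'}$ has $j'+k'=j+k$ and $k'=k-1$. It is a $d_3$.
\item A differential from $h_1b_1^jb_{2,0}^k$ to $b_1^{j'}b_{2,0}^{k'}$ has $j'+k'=j+k+1$ and $k'=k-(p-1)$. It is a $d_{2p-1}$.
\end{itemize}
In particular $1$ and $h_{2,0}$ are permanent cycles, and the module structure determines $d_3$. We find that $E_4(Y)$ has the basis
\[
z\,b_1^j\ \ (j\ge0),\qquad z\,h_1b_{2,0}^k\ \ (0\le k\le p-2),\qquad
z\,h_1b_{2,0}^{p-1}b_1^j\ \ (j\ge0),
\]
with $z$ as in the statement. The only differentials that can remain are
\[
d_{2p-1}\bigl(z\,h_1b_{2,0}^{p-1}b_1^j\bigr)=c_z\,z\,b_1^{p+j}.
\]
By linearity over $b_1$, the scalar $c_z$ does not depend on $j$. If it were zero, then $z\,b_1^j$ would be non-zero in $E_\infty(Y)$ for every $j$. This contradicts $b_1^{p+1}=0$. So every $c_z$ is a unit, and $E_\infty(Y)$ has the stated basis.
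\end{proof}

\begin{cor}\label{cor:Y}
The group $H^*(\cP(1);Y)$ has the following properties.
\begin{enumerate}
\item It lies in surplus at least $2-3A$. In even degrees it lies in surplus at least $-2A$.
\item Let $m$ be a positive multiple of $p$. Then $H^{2m}$ is concentrated in weight $\lambda m$, and $H^{2m-1}$ is concentrated in weight $\lambda m-2p^2+p+1$.
\end{enumerate}
\end{cor}

\begin{proof}
Powers of $b_{2,0}$ do not change the surplus. The least surplus in even degrees is that of $b_1^{p-1}$, and in odd degrees it is that of $h_{2,0}b_1^{p-1}$. This proves (1).

The basis elements with $i=0$ lie in degrees $0$ through $2p-1$. The only one in degree $0$ is $1$, and the only one in degree $2p-1$ is $h_{2,0}b_1^{p-1}$. So the two groups in (2) are spanned by $b_{2,0}^m$ and by $h_{2,0}b_1^{p-1}b_{2,0}^{m-p}$.
\end{proof}

We need one further estimate. Put $J=\FF_p\{1,t_1^p,\dots,t_1^{p(p-2)}\}\subset\cT$.

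\begin{lem}\label{lem:J}
For $m\ge1$, the group $H^{2m-1}(\cP(1);Y\otimes J)$ is zero in weights less than $\lambda(m-1)$.
\end{lem}

\begin{proof}
Multiplication identifies $Y\otimes J$ with the span of the $t_1^i\in\cT$ with $i<A$. The quotient of $\cT$ by this subcomodule is a copy $Y'$ of $Y$ with weights raised by $A$. We get an exact sequence
\[
H^{2m-2}(\cP(1);Y')\to H^{2m-1}(\cP(1);Y\otimes J)\to H^{2m-1}(\cP(1);\cT).
\]
By Corollary~\ref{cor:Y}(1), the group on the left lies in weights at least
\[
\bigl(\lambda(m-1)-A\bigr)+A=\lambda(m-1).
\]
By change of rings, the group on the right is $H^{2m-1}(\cZ;\FF_p)$. This has weight $\lambda(m-1)+p+1$.
\end{proof}

\section{A vanishing region in the Adams--Novikov spectral sequence}\label{sec:vanish}

Let $Q=\FF_p[v_0,v_1,\dots]$ be the graded ring associated to the $I$--adic filtration of $BP_*$, where $v_0$ is the class of $p$. It is a $\cP$--comodule algebra, and the coaction preserves polynomial degree. The element $v_0$ is primitive of weight $0$. In $\overline Q=Q/v_0$ the element $v_1$ is primitive, and the reduced coaction on $v_2$ is $\pm t_1^p\otimes v_1$.

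We shall use the following observation repeatedly. A bounded below comodule $M$ is filtered by weight, with trivial comodules as quotients. Hence every weight of $H^s(\cP(1);Y\otimes M)$ is the sum of a weight of $H^s(\cP(1);Y)$ and a weight of $M$.

\begin{prop}\label{prop:vanish}
The group $H^s(\cP;Y\otimes Q)$ is zero in weight $u$ in each of the following cases, where $\varepsilon=2u-\lambda s$.
\begin{enumerate}
\item $\varepsilon<2-3A$.
\item $s$ is even and $\varepsilon<-2A$.
\item $s$ is a positive multiple of $2p$, $u$ is a multiple of $p$, and $\varepsilon<0$.
\end{enumerate}
\end{prop}

\begin{proof}
The filtration of $Q$ by powers of $v_0$ is finite in each polynomial degree, and its quotients are copies of $\overline Q$. So we may replace $Q$ by $\overline Q$.

Let $B=\cP\,\square_{\cP(1)}\FF_p$ and $\overline B=B/\FF_p$. The Poincar\'e series of $B$ is that of $\FF_p[t_1^{p^2},t_2^p,t_3,\dots]$. The weights of $\overline B$ below $2p^2$ are therefore
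\begin{equation}\label{eq:weights}
p^2,\qquad p^2+p,\qquad p^2+p+1 .
\end{equation}
For any $\cP$--comodule $M$, change of rings gives $H^*(\cP;M\otimes B)=H^*(\cP(1);M)$. So there are exact sequences
\[
H^{s-1}(\cP;M\otimes\overline B)\to H^s(\cP;M)\to H^s(\cP(1);M).
\]
By iterating them, we reduce to showing that the groups
\[
G_\sigma=H^{s-\sigma}\bigl(\cP(1);Y\otimes\overline Q\otimes\overline B^{\otimes\sigma}\bigr),\qquad 0\le\sigma\le s,
\]
are all zero in weight $u$.

Each factor $\overline B$ accounts for one unit of $s$ and for weight at least $p^2$. It thus contributes at least $2p^2-\lambda=A$ to $\varepsilon$. The weights of $\overline Q$ are non-negative. By Corollary~\ref{cor:Y}(1), if $G_\sigma$ is non-zero in weight $u$, then
\begin{equation}\label{eq:surplus}
\varepsilon\ge
\begin{cases}
(\sigma-2)A & \text{if $s-\sigma$ is even,}\\
(\sigma-3)A+2 & \text{if $s-\sigma$ is odd.}
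\end{cases}
\end{equation}
This proves (1). It also proves (2), since for even $s$ the second case has $\sigma\ge1$.

We turn to (3), and write $s=2m$. Then $p$ divides $m$, and the hypotheses on $u$ give
\begin{equation}\label{eq:u}
u\le\lambda m-p .
\end{equation}
The groups $G_\sigma$ with $\sigma\ge2$ vanish in weight $u$ by \eqref{eq:surplus}, and $G_0$ does so by Corollary~\ref{cor:Y}(2). For $G_1$ we filter $\overline B$ by weight. It remains to show, for each weight $c$ of $\overline B$, that
\[
H^{2m-1}(\cP(1);Y\otimes\overline Q)=0\quad\text{in weight }u-c .
\]

By Corollary~\ref{cor:Y}(2), the part of $\overline Q$ of weight $e$ can contribute only if
\begin{equation}\label{eq:contrib}
u=\lambda m-2p^2+p+1+c+e .
\end{equation}
Together with \eqref{eq:u}, this forces $c+e<2p^2$. Thus $c$ is one of the weights \eqref{eq:weights}, and $e<p^2$. Since $v_3$ has weight greater than $p^2$, we may replace $\overline Q$ by its subcomodule $\FF_p[v_1,v_2]$. This is the direct sum of the comodules
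\[
S_d=\FF_p\{v_1^{d-b}v_2^b:0\le b\le d\},\qquad d\ge0,
\]
in which $v_1^{d-b}v_2^b$ has weight $d+pb$.

Now reduce \eqref{eq:contrib} modulo $p$. Since $p$ divides $u$, the summand $S_d$ can contribute only if $c+d\equiv-1\pmod p$. The number $c$ is at least $p^2$ and is congruent to $0$ or $1$ modulo $p$. Therefore
\[
d\ge p-2,\qquad c+d\ge\lambda-1 .
\]
The first inequality lets us form the subcomodule $S_d'\subset S_d$ spanned by the monomials with $0\le b\le p-2$. It is isomorphic to $J$ with weights raised by $d$. By Lemma~\ref{lem:J}, it can contribute only if
\[
u\ge\lambda(m-1)+c+d\ge\lambda m-1 .
\]
The quotient $S_d/S_d'$ lies in weights $e\ge d+p(p-1)$. By \eqref{eq:contrib}, it can contribute only if
\[
u\ge\lambda m-p^2+1+c+d\ge\lambda m+p .
\]
Both conclusions contradict \eqref{eq:u}, so $G_1$ is zero in weight $u$.
\end{proof}

\begin{prop}\label{prop:ANSS}
Let $X$ be a finite spectrum with cells in even dimensions. Suppose that $H^*X$ is free over $\FF_p[P^1]/(P^1)^p$ on generators of degrees $d_1,\dots,d_r$. If $\ext^{s,t}(X)\ne0$, then for some $i$ the number $u=(t-d_i)/q$ is an integer and $H^s(\cP;Y\otimes Q)$ is non-zero in weight $u$.
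\end{prop}

\begin{proof}
The $BP_*$--module $BP_*X$ is free. The $I$--adic filtration of its cobar complex gives the algebraic Novikov spectral sequence \cite[Section~4.4]{Rav}
\[
H^*(\cP;H_*X\otimes Q)\Longrightarrow\ext^{*,*}(X)\otimes\ZZ_p .
\]
Each $\ext^{s,t}(X)$ is a finitely generated $\ZZ_{(p)}$--module. So if it is non-zero, then $H^s(\cP;H_*X\otimes Q)$ is non-zero in internal degree $t$.

It now suffices to filter the $\cP$--comodule $H_*X$ with quotients $\Sigma^{d_i}Y$. The coaction on $H_*X$ is dual to the action of the reduced powers. Let $d_1$ be the least of the $d_i$. The free summand of $H^*X$ on the corresponding generator has a dual summand in $H_*X$. This dual summand lies in degrees $d_1,d_1+q,\dots,d_1+(p-1)q$ and is stable under the dual of $P^1$. For $j\ge1$ the dual of $P^{p^j}$ lowers degree by at least $pq$, so it annihilates this summand. The summand is therefore a subcomodule isomorphic to $\Sigma^{d_1}Y$. The dual of the quotient is free on the remaining generators, and we finish by induction on $r$.
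\end{proof}

\section{Stunted complex projective spectra}\label{sec:CP}

The stable tangent bundle of $\CP^{w-1}$ is $wH-2$ as a real bundle. Hence $D(\CP^{w-1}_+)\simeq\Sigma^2\CP_{-w}^{-1}$, and dualizing $\CP^{w-1}_+\to S^0$ gives a map
\[
\iota_w\colon S^{-2}\to\CP_{-w}^{-1}\to\CP_{-w}.
\]
For $W\ge w$, the collapse $\CP_{-W}\to\CP_{-w}$ carries $\iota_W$ to $\iota_w$.

\begin{lem}\label{lem:transfer}
Let $\alpha\in\pi_n(S)$. If $\iota_w\circ\alpha=0$, then $l\circ\alpha=0$ in $\pi_{n-1}(P_{-2w})$.
\end{lem}

\begin{proof}
The circle bundles $\pi\colon L^{2k-1}\to\CP^{k-1}$ have transfer maps
\[
\Sigma(\CP^{k-1})^{-wH}\to(L^{2k-1})^{-wH}.
\]
These are compatible as $k$ grows, and they define $\tau\colon\Sigma\CP_{-w}\to L_{-2w}$. For $k=w$, Atiyah duality identifies the transfer with $\Sigma^{-1}D(\pi_+)$. The map $L^{2w-1}_+\to S^0$ factors through $\pi_+$, so $l_w=\tau\circ\Sigma\iota_w$. Thus $l_w\circ\alpha=0$, and we project to $P_{-2w}$.
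\end{proof}

The cohomology of $\CP_{-w}$ has a basis $x^i$, for $i\ge-w$, with $\abs{x^i}=2i$ and
\[
P^1x^i=i\,x^{i+p-1}.
\]
If $i\equiv-1\pmod p$, then $x^i$ generates a free module over $\FF_p[P^1]/(P^1)^p$, whose top class has exponent divisible by $p$. Freeness fails only near the bottom cell. We repair it by truncating each $p$--local summand at a different place.

\begin{lem}\label{lem:X}
Let $K\ge p-2$, and put $w=1+p(K-p+2)$. Then $\iota_w$ factors through a finite spectrum $X$ with the following properties.
\begin{enumerate}
\item The cells of $X$ lie in even dimensions.
\item $H^*X$ is free over $\FF_p[P^1]/(P^1)^p$, on generators whose degrees have the form $-2-2pk$ for integers $k\le K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W=1+pK$ and $C=\CP_{-W}^{\,p(p-2)}$. By Mimura--Nishida--Toda \cite{MNT}, a complex projective space splits $p$--locally, after one suspension, into $p-1$ summands. Each summand carries the cells whose complex dimension lies in one residue class modulo $p-1$.

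A stunted complex projective space splits stably in the same way. Indeed, the inclusion of a skeleton factors through the wedge of the corresponding skeleta of the summands, by a map that is an isomorphism in integral $p$--local homology. By James periodicity, $C$ is a desuspension of such a stunted space. So
\[
C\simeq\bigvee_{\rho\in\ZZ/(p-1)}C_\rho ,
\]
where $C_\rho$ has one cell of dimension $2i$ for each $i\equiv\rho\pmod{p-1}$ with $-W\le i\le p(p-2)$.

Each of the two sets
\[
\{-1-pk: K-p+2\le k\le K\},\qquad \{0,p,\dots,(p-2)p\}
\]
is a complete system of residues modulo $p-1$. Let $a_\rho$ and $z_\rho$ be their respective members in the class $\rho$. Note that $-W\le a_\rho\le -w$. Let $C'$ be the wedge of the $2z_\rho$--skeleta of the $C_\rho$. Let $C''\subset C'$ be the wedge of their $(2a_\rho-2)$--skeleta. Put
\[
X=C'/C'' .
\]

By cellular approximation $\iota_W$ lifts to $C'$. The cells of $C''$ have dimension less than $-2w$, so the collapse $C'\to\CP_{-w}$ is null on $C''$. It therefore factors through $X$, and so does $\iota_w$.

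The cohomology of the summand of $X$ indexed by $\rho$ has the basis
\[
x^{a_\rho},\ x^{a_\rho+(p-1)},\ \dots,\ x^{z_\rho}.
\]
We have $a_\rho\equiv-1$ and $z_\rho\equiv0$ modulo $p$. So this cohomology is free on those $x^i$ in the list with $i\equiv-1\pmod p$. Each such $i$ equals $-1-pk$ for some $k\le K$.
\end{proof}

\section{Root invariants of elements of high filtration}\label{sec:proofs}

We first combine the last two sections.

\begin{lem}\label{lem:criterion}
Let $\alpha\in\pi_n(S)$ have filtration at least $s$. Let $K\ge p-2$ and $w=1+p(K-p+2)$. Suppose that $H^{s'}(\cP;Y\otimes Q)$ is zero in weight
\[
u=\frac{n+s'+2pk}{q}
\]
for all integers $s'\ge s$ and $k\le K$ for which $u$ is an integer. Then $l\circ\alpha=0$ in $\pi_{n-1}(P_{-2w})$.
\end{lem}

\begin{proof}
Take the map $S^{-2}\to X$ of Lemma~\ref{lem:X}. The image of $\alpha$ in $\pi_{n-2}(X)$ has filtration at least $s$. Proposition~\ref{prop:ANSS} and the hypothesis give
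\[
\ext^{s',\,n-2+s'}(X)=0\qquad\text{for all }s'\ge s .
\]
The ANSS of a finite spectrum converges strongly, so the image of $\alpha$ is zero. Hence $\iota_w\circ\alpha=0$, and Lemma~\ref{lem:transfer} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filt}]
We shall use the identity $(p-1)\lambda=p^3-p$.

\emph{Part} (1). Put
\[
T=(p^3-p-1)s-(p-1)(3A-2).
\]
Let $K$ be the largest integer with $n+2pK<T$, and let $w=1+p(K-p+2)$. Since $n+2pK\ge T-2p$, we have
\[
n+2w\ge T-2p^2+2p+2=(p^3-p-1)s-(3p^3-4p^2-p).
\]
So it is enough to show that $\abs{R(\alpha)}\ge n+2w$. If $K<p-2$, then $w<0$ and this follows from $\abs{R(\alpha)}\ge n$.

Assume that $K\ge p-2$. For $s'$, $k$ and $u$ as in Lemma~\ref{lem:criterion}, the surplus $\varepsilon=2u-\lambda s'$ satisfies
\begin{equation}\label{eq:eps}
(p-1)\varepsilon=n+2pk-(p^3-p-1)s' .
\end{equation}
The choice of $K$ gives $\varepsilon<2-3A$. By Proposition~\ref{prop:vanish}(1), the hypothesis of Lemma~\ref{lem:criterion} holds. Thus the integer $N$ in the definition of $R(\alpha)$ exceeds $2w$, and $\abs{R(\alpha)}\ge n+2w$.

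\emph{Part} (2). Both $(p^3-p)s$ and $n+s$ are multiples of $pq$. So there is an integer $g$ with
\[
(p^3-p-1)s-n=pqg .
\]
If $g\le0$, the assertion follows from $\abs{R(\alpha)}\ge n$. Assume that $g\ge1$, and put
\[
K=(p-1)g-1 .
\]
Then $K\ge p-2$ and $n+2pK=(p^3-p-1)s-2p$. Let $s'$, $k$ and $u$ be as in Lemma~\ref{lem:criterion}. Formula \eqref{eq:eps} gives
\[
(p-1)\varepsilon\le-2p-(p^3-p-1)(s'-s).
\]
Both $n$ and $q$ are even, so $u$ can be an integer only when $s'$ is even. There are two cases.
\begin{itemize}
\item Suppose that $s'\ge s+2$. Then $(p-1)\varepsilon\le-2(p^3-1)$, so $\varepsilon<-2A$. Proposition~\ref{prop:vanish}(2) applies.
\item Suppose that $s'=s$. Then $\varepsilon<0$. The integer $qu=n+s+2pk$ is a multiple of $p$, and hence so is $u$. Proposition~\ref{prop:vanish}(3) applies.
\end{itemize}
By Lemma~\ref{lem:criterion}, the class $l\circ\alpha$ is zero in $P_{-2w}$, where
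\[
2w=2+2p(K-p+2)=2+pq(g-1).
\]
As $q\ge4$, the largest integer below $-2w$ that is congruent to $0$ or $-1$ modulo $q$ is $-pq(g-1)-q$. The root invariant is carried by a cell of at most this dimension. Therefore
\begin{align*}
\abs{R(\alpha)}&\ge n-1+pq(g-1)+q\\
&=(p^3-p-1)s-q(p-1)-1 .
\end{align*}
Since $q(p-1)=2(p-1)^2$, this is the stated bound.
\end{proof}

The last input is the non-vanishing of powers of $\beta_1$. Let $EO_{p-1}$ be the homotopy fixed point spectrum of Morava $E$--theory of height $p-1$, for a maximal finite subgroup of the stabilizer group that contains $C_p$. The following is part of a calculation of Hopkins and Miller. Published accounts are in Nave \cite[Section~2]{Nave} and Heard--Mathew--Stojanoska \cite[Section~2]{HMS}.

\begin{thm}[Hopkins--Miller]\label{thm:HM}
The image of $\beta_1^m$ in $\pi_*(EO_{p-1})$ is non-zero for $m\le(p-1)^2$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
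The element $\beta_1^m$ is non-zero by Theorem~\ref{thm:HM}. Its stem is $n=m(pq-2)$, and its filtration is at least $s=2m$. Here $s$ is a positive multiple of $2p$, and $n+s=mpq$. Theorem~\ref{thm:filt}(2) gives
\[
\abs{R(\beta_1^m)}\ge2m(p^3-p-1)-2(p-1)^2-1 .
\]
On the other hand,
\[
(p+1)n=2m(p+1)(p^2-p-1)=2m(p^3-2p-1).
\]
The difference between the two right hand sides is $2pm-2(p-1)^2-1$. The value $m=p$ is allowed, because $p\le(p-1)^2$ for $p\ge3$. For this value the difference is $4p-3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
Take $m=p(p-2)=(p-1)^2-1$. Then $\abs{\alpha}=2p^4-6p^3+2p^2+4p$. Theorem~\ref{thm:main} gives
\[
p\bigl(\abs{R(\alpha)}-(p+1)\abs{\alpha}\bigr)\ge2p^4-6p^3+4p^2-3p=\abs{\alpha}+p(2p-7).
\]
The last term is positive for $p\ge5$.
\end{proof}

\end{document}
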